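\documentclass[11pt,oneside]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Ch}{Ch}
\DeclareMathOperator{\DL}{DL}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rad}{rad}
\newcommand{\A}{\mathcal A}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\x}{\mathbf x}
\newcommand{\y}{\mathbf y}

\title{Modularity and integral Tate classes on Deligne--Lusztig varieties}
\author{Claude}
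\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the finite field analogues of Kudla's modularity conjecture and of the geometric Siegel--Weil formula for unitary Deligne--Lusztig varieties. For the closed Bruhat--Tits strata of unitary and orthogonal type, we deduce that modularity gives all relations among special cycles, and that special cycles generate all integral $\ell$-adic Tate classes modulo torsion, for every $\ell\ne p$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Modularity of special cycles}
Fix a power $q$ of a prime $p$, put $k=\mathbb F_{q^2}$, and let $V$ be a nondegenerate hermitian space over $k$ of dimension $n=2a+b$, where $a\ge0$ and $b\ge1$. Denote by $X=X_a(V)\subseteq\Gr_a(V)$ the scheme of totally isotropic subbundles of rank $a$. It is a smooth projective variety of dimension $ab$. Its universal subbundle $\A$ gives a vector bundle $\cH=\A^\perp/\A$ of rank $b$, and we put $e=c_b(\cH)$.

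When $(a,b)=(d,1)$, this is the unitary Deligne--Lusztig variety $\DL(V)$ of \cite{Li}. These varieties are the closed Bruhat--Tits strata in the supersingular loci of unitary Shimura varieties of signature $(1,m)$ at inert primes \cite{VW}. Li proved that $\deg e^d=\prod_{i=1}^d(1-q^{2i})$ on $\DL(V)$, and interpreted this number as a finite field analogue of the constant term in Kudla's geometric Siegel--Weil formula. We establish the theory behind this analogy, for all $(a,b)$, and use it to determine the lattice of algebraic classes on $\DL(V)$ away from $p$.

A totally isotropic $k$-subspace $W\subseteq V$ defines a \emph{special cycle} $X_W=\{W\subseteq\A\}\subseteq X$. For $x\in V$, define $Z(x)\in\Ch^b(X)$ by
\[
Z(x)=\begin{cases}
e,&x=0,\\
[X_{kx}],&x\ne0,\ (x,x)=0,\\
0,&(x,x)\ne0.
\end{cases}
\]
The following relations are elementary (Lemma \ref{lem:product}):
\begin{equation}\label{eq:easy}
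\begin{aligned}
Z(cx)&=Z(x)\quad(c\in k^\times),&\qquad Z(x)&=0\quad\text{if }(x,x)\ne0,\\
Z(x)Z(y)&=Z(x)Z(x+y),& Z(x)Z(y)&=0\quad\text{if }(x,y)\ne0.
\end{aligned}
\end{equation}
Our first result says that $Z$ is an eigenfunction of the Fourier transform.

\begin{theorem}[Modularity]\label{thm:A}
For every $y\in V$, we have in the integral Chow group $\Ch^b(X)$
\begin{equation}\label{eq:mod}
\sum_{(x,y)=0}Z(x)-\sum_{(x,y)=1}Z(x)=(-q)^nZ(y).
\end{equation}
\end{theorem}

Together, \eqref{eq:easy} and \eqref{eq:mod} say that for every $r$ the function $Z(\x)=Z(x_1)\cdots Z(x_r)$ on $V^r$ is invariant under the Weil representation $\omega$ of $H_r=\mathrm U(r,r)(\mathbb F_q)$. This is the form that modularity takes over a finite field.

For $b=1$ and with rational coefficients, the case $y=0$ is \cite[Proposition 2.11]{Li}, and the numerical form of \eqref{eq:mod} is a finite counterpart of the local modularity of Li--Zhang \cite[\S6.4]{LZ}. Both of these use the Tate conjecture for $\DL(V)$. We prove Theorem \ref{thm:A} in \S\ref{sec:proofA} by realizing all special cycles at once as the zero scheme of one section of a vector bundle. The view of special cycles as Frobenius fixed points in a vector bundle is borrowed from the work of Feng--Yun--Zhang on shtukas \cite{FYZ}.

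\subsection{Integral Tate classes}
Take $X=\DL(V)$, of dimension $d$. Let $S^r\subseteq\Ch^r(X)_\Q$ be the subgroup generated by the special cycles of codimension $r$. It is a free $\Z$-module of finite rank. Our main result is the following.

\begin{theorem}\label{thm:B}
Let $0\le r\le d$.
\begin{enumerate}
\item[(i)] The intersection pairing $S^r\times S^{d-r}\to\Z$ is perfect after inverting $p$.
\item[(ii)] The ring $\bigoplus_r S^r_\Q$ is the commutative $\Q$-algebra generated by the $Z(x)$, $x\in V$, subject only to \eqref{eq:easy} and \eqref{eq:mod}.
\item[(iii)] For every prime $\ell\ne p$, the cycle class map identifies $S^r\otimes\Z_\ell$ with the module of all Tate classes in $\mathrm H^{2r}(X_{\bar k},\Z_\ell(r))/\mathrm{torsion}$.
\end{enumerate}
The same statements hold for the Deligne--Lusztig varieties of type ${}^2D_{d+1}$ occurring in $\mathrm{GSpin}$ Shimura varieties, as made precise in \S\ref{sec:orth}.
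\end{theorem}

Part (iii) refines the Tate conjecture for these two families, proved with $\Q_\ell$-coefficients by Li--Zhang \cite{LZ,LZ2} on the way to the arithmetic Siegel--Weil formula. It includes the primes $\ell$ dividing the order of the finite unitary or orthogonal group. All classes of even degree on $\DL(V)$ are Tate classes \cite{Mul}, so (ii) is a presentation of its entire even cohomology ring by linear and quadratic relations. The closest precedent for (i) is Shimada's theorem \cite{Shi} that the maximal linear subspaces of an even-dimensional Fermat hypersurface of degree $q+1$ span a lattice whose discriminant is a power of $p$.

Theorem \ref{thm:B} is proved in \S\ref{sec:proofB} and \S\ref{sec:orth}. The point is that modularity leaves only one possibility for the intersection pairing. After a partial Fourier transform it becomes a direct sum of incidence matrices of complementary subspaces, and these are invertible away from $p$.

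\subsection{The Siegel--Weil formula}
We return to general $(a,b)$. Let $P_r\subseteq H_r$ be the Siegel parabolic subgroup. For $\varphi\colon V^r\to\mathbb C$, define the weighted special cycle and the Eisenstein series by
\[
Z(\varphi)=\sum_{\x\in V^r}\varphi(\x)Z(\x),\qquad
E(\varphi)=\sum_{g\in P_r\backslash H_r}(\omega(g)\varphi)(0).
\]
Put $v_m=\prod_{i=1}^m\bigl(1-(-q)^{b+2i-1}\bigr)$.

\begin{theorem}[Geometric Siegel--Weil formula]\label{thm:C}
For $0\le r\le a$ and every $\varphi$,
\[
\deg\bigl(Z(\varphi)\,e^{a-r}\bigr)=(-1)^r(-q)^{r(n-r)}\,v_{a-r}\,E(\varphi).
\]
In particular $\deg e^a=v_a$.
\end{theorem}

This is the analogue of \cite[Theorem 4.1]{Kud04}. For $b=1$ the class $e$ is $1-q$ times the Pl\"ucker class, so the last assertion recovers Li's degree formula. Theorem \ref{thm:C} is proved in \S\ref{sec:proofC}. It implies an inner product formula (Corollary \ref{cor:inner}), as in the case of Shimura varieties \cite{Kud20}.

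\subsection{A bijection for skew tableaux}
By comparing his degree formula with Schubert calculus, Li obtained an identity for skew tableaux \cite[Corollary 1.4(iii)]{Li} and asked for a combinatorial proof. We give one in \S\ref{sec:tableaux}. Write $c'$ for the conjugate of a partition $c$.

\begin{theorem}\label{thm:D}
For each $l\ge0$ there is an explicit bijection between
\begin{itemize}
\item standard Young tableaux of shape $(d,c'_1,\dots,c'_d)/c$, where $c$ ranges over the partitions of $l$ inside the $d\times d$ square, and
\item integer tuples $(l_1,\dots,l_d)$ with sum $l$ and $0\le l_i\le 2i-1$.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm:B} says nothing about torsion classes or about the index of $S^r$ at $p$. We also do not treat the supersingular loci of unitary Shimura varieties of general signature, whose components need not be Deligne--Lusztig varieties.
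\end{remark}

\subsection{Notation}
Chow groups have integral coefficients unless indicated, and $\deg$ is the degree of a zero-cycle. A Tate class is a class fixed by an open subgroup of $\mathrm{Gal}(\bar k/k)$. We write $\bar c=c^q$ and $\Tr c=c+\bar c$ for $c\in k$, and $\alpha^*$ for the conjugate transpose of a matrix $\alpha$. The absolute $q$-Frobenius is denoted by $\sigma$. Over any $k$-scheme, the form on $V$ is extended by $(u,v)=\sum u_iv_i^q$ in an orthonormal basis, and $\A^\perp=\{u:(u,\A)=0\}$.

\section{Modularity of special cycles}

\subsection{Special cycles and their products}
The scheme $X$ is the Fano scheme of $(a-1)$-planes in the Fermat hypersurface of degree $q+1$. It is smooth and geometrically irreducible of dimension $ab$ \cite[Introduction]{Che}. There is an exact sequence
\begin{equation}\label{eq:seq}
0\to\A^\perp\to V\otimes\cO_X\to(\sigma^*\A)^\vee\to0.
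\end{equation}
Since $\sigma$ has zero differential, differentiating the equation $(\A,\A)=0$ shows that the tangent bundle of $X$ is $\mathcal Hom(\A,\cH)$.

If $W$ is totally isotropic of dimension $j\le a$, then $\A\mapsto\A/W$ is an isomorphism of schemes
\[
X_W\simeq X_{a-j}(W^\perp/W),
\]
compatible with the bundles $\cH$. Hence $X_W$ is smooth and geometrically irreducible of codimension $jb$, with normal bundle $W^\vee\otimes\cH$. For $j=a$ it is a $k$-point, and for $j>a$ it is empty.

To compare with \cite{Li} when $b=1$, let $\mathcal U$ be the annihilator of $\A$ for the bilinear form $\sum u_iv_i$. Then $\mathcal U^\perp=\sigma^*\A$, so $\A$ is isotropic exactly when $\mathcal U^\perp\subseteq\mathcal U$. This identifies $X$ with $\DL(V)$ and matches the special cycles. It identifies $\cH$ with the dual of the special line bundle $\mathcal U/\mathcal U^\perp$.

\begin{lemma}\label{lem:product}
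Let $W$ be the span of $\x\in V^r$. Then $Z(\x)=e^{r-\dim W}[X_W]$ if $W$ is totally isotropic, and $Z(\x)=0$ otherwise. In particular \eqref{eq:easy} holds.
\end{lemma}

\begin{proof}
By induction it suffices to compute $Z(x)\cdot[X_W]$ for $W$ totally isotropic and $x\ne0$ isotropic. If $x\in W$, then $X_W\subseteq X_{kx}$, and the self-intersection formula gives $e\cdot[X_W]$. If $x\notin W$ and $W+kx$ is totally isotropic, the scheme-theoretic intersection is $X_{W+kx}$, which is empty or smooth of the expected dimension. In the remaining case the intersection is empty.
\end{proof}

\subsection{The Frobenius section}
Let $\pi\colon\mathbb P\to X$ be the bundle of lines in $\A\oplus\cO_X$. Let $(u,t)\colon\cO(-1)\to\A\oplus\cO$ be the tautological map, and put $h=c_1(\cO(1))$. Write $\sigma^2u$ for the result of raising the coordinates of $u$ to the power $q^2$. The identity $(\sigma^2u,v)=(v,u)^q$ shows that $\sigma^2u$ takes values in $\A^\perp$. We therefore have a section
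\[
s=\sigma^2u-t^{q^2-1}u
\]
of the bundle $\mathcal E=\pi^*\A^\perp\otimes\cO(q^2)$, which has rank $a+b$.

Recall that the top Chern class of a vector bundle is localized on the zero scheme of a section. A smooth connected component $C$ of the zero scheme, with normal bundle $\mathcal N$, contributes $c_{\mathrm{top}}(\mathcal E|_C/\mathcal N)\cap[C]$ \cite[Theorem 6.3 and \S14.1]{Ful}.

\begin{lemma}\label{lem:zero}
The zero scheme of $s$ is the disjoint union, over $x\in V$, of the subschemes $C_x=\{t\ne0,\ u=tx\}$. The contribution of $C_x$ to $\pi_*c_{a+b}(\mathcal E)$ is $Z(x)$.
\end{lemma}

\begin{proof}
Where $t=0$ we have $u\ne0$, so $s\ne0$. The locus $t\ne0$ is the total space of $\A$. There $s=\sigma^2u-u$, and its zero scheme is the inverse image of the reduced finite set $V$.

For $x\ne0$, the map $\pi$ identifies $C_x$ with the scheme $\{x\in\A\}$. This is empty or smooth of codimension $a+b$ in $\mathbb P$, so it contributes $Z(x)$. The subscheme $C_0$ is the zero section. Its normal bundle $\A$ maps to $\A^\perp$ by the derivative of $s$, which is minus the inclusion. So $C_0$ contributes $c_b(\cH)=Z(0)$.
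\end{proof}

\begin{proposition}\label{prop:sum}
We have $\sum_{x\in V}Z(x)=(-q)^ne$.
\end{proposition}

\begin{proof}
Write $c(\A)^{-1}=\sum_i\eta_i$ with $\eta_i\in\Ch^i(X)$. Then $\pi_*h^{a+j}=\eta_j$, and \eqref{eq:seq} gives $c_i(\A^\perp)=(-q)^i\eta_i$. By Lemma \ref{lem:zero},
\[
\sum_xZ(x)=\sum_{i+j=b}(-q)^i\eta_i\cdot q^{2(a+j)}\eta_j
=(-q)^n\sum_{i+j=b}\eta_i\cdot(-q)^j\eta_j.
\]
The last sum is the part of degree $b$ of $c(\A)^{-1}c(\A^\perp)=c(\cH)$.
\end{proof}

\begin{proposition}\label{prop:level}
Let $0\ne y\in V$, and let $X^\circ\subseteq X$ be the open set where $y\notin\A$. The restriction of $\sum_{(x,y)=c}Z(x)$ to $X^\circ$ is independent of $c\in k$.
\end{proposition}

\begin{proof}
We work over $X^\circ$. There the functional $\lambda=(\,\cdot\,,y)\colon\A^\perp\to\cO$ is surjective. Since $y$ is $k$-rational,
\[
\lambda(s)=\lambda(u)^{q^2}-t^{q^2-1}\lambda(u)=\prod_{c\in k}(\lambda(u)-ct).
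\]
Let $\mathcal E_c$ be the fiber product of the surjection $\lambda\colon\mathcal E\to\cO(q^2)$ with the map $\cO(1)\to\cO(q^2)$ given by $\prod_{c'\ne c}(\lambda(u)-c't)$. It is an extension of $\cO(1)$ by $\ker(\lambda|_{\mathcal E})$. Thus it is a vector bundle of rank $a+b$ whose Chern classes do not depend on $c$.

The pair $(s,\lambda(u)-ct)$ is a section of $\mathcal E_c$, and its zero scheme is the union of the $C_x$ with $(x,y)=c$. Near this union the projection $\mathcal E_c\to\mathcal E$ is an isomorphism carrying the section to $s$. Lemma \ref{lem:zero} now gives $\sum_{(x,y)=c}Z(x)=\pi_*c_{a+b}(\mathcal E_c)$ on $X^\circ$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:A}}\label{sec:proofA}
We may assume $a\ge1$, since otherwise $\Ch^b(X)=0$. Denote the left side of \eqref{eq:mod} by $\widehat Z(y)$. Proposition \ref{prop:sum} is the case $y=0$. If $(y,y)\ne0$, then $X^\circ=X$, and Proposition \ref{prop:level} gives $\widehat Z(y)=0$.

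Let $y\ne0$ be isotropic. Then $\widehat Z(y)$ vanishes off $X_{ky}$, which is irreducible of codimension $b$. By the localization sequence, $\widehat Z(y)=\gamma Z(y)$ for an integer $\gamma$. The group $\mathrm U(V)$ is transitive on such $y$ and preserves Pl\"ucker degrees, so $\gamma$ is independent of $y$.

For $x\ne0$, the equations $(x,y)=0$ and $(x,y)=1$ have equally many solutions $y$. Hence $\sum_y\widehat Z(y)=q^{2n}e$. Put $\Sigma=\sum_{y\ne0}Z(y)=((-q)^n-1)e$. Then
\[
\gamma\Sigma=q^{2n}e-(-q)^ne=(-q)^n\Sigma.
\]
As $\Sigma$ has positive Pl\"ucker degree, $\gamma=(-q)^n$. \qed

\begin{corollary}\label{cor:span}
For $r\le a$, the classes $Z(\x)$, $\x\in V^r$, generate the same group as the $[X_W]$ with $\dim W=r$.
\end{corollary}

\begin{proof}
For $y\ne0$, equation \eqref{eq:mod} expresses $e=Z(0)$ as an integral combination of the $[X_{kx}]$. Apply this on each $X_W$ to remove, one at a time, the factors $e$ in Lemma \ref{lem:product}.
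\end{proof}

\section{The Siegel--Weil formula}

\subsection{Reminder on the Weil representation}\label{sec:weil}
Give the space of row vectors $M_r=k^r\oplus k^r$ the skew-hermitian form with matrix $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Its isometry group is $H_r$, acting on the right. The stabilizer $P_r$ of the Lagrangian $L_r=0\oplus k^r$ is generated by the elements
\[
m(\alpha)=\begin{pmatrix}\alpha&0\\0&(\alpha^*)^{-1}\end{pmatrix},\qquad
n(\beta)=\begin{pmatrix}1&\beta\\0&1\end{pmatrix},
\]
where $\alpha\in\GL_r(k)$ and $\beta=\beta^*$. Together with $J$ they generate $H_r$.

Put $R=\Z[1/p,\zeta_p]\subseteq\mathbb C$ and fix a nontrivial character $\psi\colon\mathbb F_q\to R^\times$. Let $\Omega^r$ be the module of functions $V^r\to R$. The Weil representation of $H_r$ on $\Omega^r$ is given by
\begin{equation}\label{eq:weil}
\begin{aligned}
\omega(m(\alpha))\varphi(\x)&=\varphi(\x\alpha),\\
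\omega(n(\beta))\varphi(\x)&=\psi\Bigl(\sum_{i,j}\beta_{ij}(x_i,x_j)\Bigr)\varphi(\x),\\
\omega(J)\varphi(\x)&=(-q)^{-nr}\sum_{\y\in V^r}\psi\Bigl(\Tr\sum_i(x_i,y_i)\Bigr)\varphi(\y).
\end{aligned}
\end{equation}
It exists for every $q$; see \cite{Ger}, and \cite{Kud94} for the same formulas over local fields. It takes orthogonal sums of hermitian spaces to tensor products. Under $M_{r+r'}=M_r\oplus M_{r'}$, the restriction of $\Omega^{r+r'}$ to $H_r\times H_{r'}$ is $\Omega^r\otimes\Omega^{r'}$.

Let $I^r\subseteq\Omega^r$ be the submodule of invariants. The set of operators \eqref{eq:weil} is stable under transposition for the pairing $\langle f,\varphi\rangle=\sum_\x f(\x)\varphi(\x)$. So a function $f$ is invariant if and only if the functional $\langle f,\cdot\,\rangle$ is invariant.

\begin{lemma}\label{lem:inv}
Let $x\mapsto z(x)$ be a function from $V$ to a commutative $R$-algebra satisfying \eqref{eq:easy} and \eqref{eq:mod}. Then $\x\mapsto z(x_1)\cdots z(x_r)$ is $H_r$-invariant.
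\end{lemma}

\begin{proof}
Invariance under $m(\alpha)$ and $n(\beta)$ follows from \eqref{eq:easy}. By scaling, $\sum_{(x,y)=c}z(x)$ is the same for all $c\ne0$. So the left side of \eqref{eq:mod} equals $\sum_x\psi(\Tr(x,y))z(x)$. This gives invariance under $J$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:C}}\label{sec:proofC}
Let $r\le a$, and let $f\colon V^r\to\mathbb C$ be invariant under $H_r\times\mathrm U(V)$. By invariance under $P_r$ and Witt's theorem, $f(\x)$ vanishes unless $\x$ spans a totally isotropic subspace, and then its value $f_j$ depends only on the dimension $j$ of that subspace.

A hermitian space of dimension $m$ has $((-q)^m-1)(1-(-q)^{m-1})$ nonzero isotropic vectors. Let $j<r$. Apply invariance under the Fourier transform in the last variable at a tuple $(x_1,\dots,x_j,0,\dots,0)$ spanning a totally isotropic subspace of dimension $j$. With $m=n-2j$, we get
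\[
(-q)^nf_j=q^{2j}f_j+q^{2j}\bigl((-q)^m-1\bigr)\bigl(1-(-q)^{m-1}\bigr)f_{j+1}.
\]
Therefore
\begin{equation}\label{eq:rec}
f_j=\bigl(1-(-q)^{n-2j-1}\bigr)f_{j+1}.
\end{equation}
In particular $f$ is determined by $f_0$.

By Theorem \ref{thm:A} and Lemma \ref{lem:inv}, this applies to $f(\x)=\deg(Z(\x)e^{a-r})$. For $r=a$ we have $f_a=1$, so \eqref{eq:rec} gives $\deg e^a=v_a$.

The functional $E$ is also invariant under $H_r\times\mathrm U(V)$. It remains to compare the two sides at the delta function $\delta_0$. There are $q^{j^2}\binom rj_{q^2}$ Lagrangians meeting $L_r$ in codimension $j$, and each corresponding coset contributes $(-q)^{-nj}$ to $E(\delta_0)$. By the $q$-binomial theorem,
\[
E(\delta_0)=\prod_{i=1}^r\bigl(1-(-q)^{2i-1-n}\bigr)=(-1)^r(-q)^{-r(n-r)}\frac{v_a}{v_{a-r}}.
\]
This proves the theorem. \qed

\begin{example}
For $q=a=b=2$, the variety $X$ parametrizes lines on the Fermat cubic fourfold. Here $e=3c_1^2-5c_2$, where $c_i=c_i(\A)$. The classical numbers $c_1^4=108$, $c_1^2c_2=45$ and $c_2^2=27$ give $\deg e^2=297$, which is $v_2=(1+2^3)(1+2^5)$.
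\end{example}

\subsection{The inner product formula}

\begin{corollary}\label{cor:inner}
Let $2r\le a$. Suppose that $\varphi\colon V^r\to\mathbb C$ is $H_r$-invariant and vanishes on linearly dependent tuples. Then for every $\varphi'\colon V^r\to\mathbb C$,
\[
\deg\bigl(Z(\varphi)Z(\varphi')e^{a-2r}\bigr)=(-q)^{r(n-4r)}\,v_{a-2r}\,|H_r|\,\langle\varphi,\varphi'\rangle.
\]
\end{corollary}

\begin{proof}
We may take $\varphi'=\delta_\y$. Both sides vanish unless the span $W$ of $\y$ is totally isotropic, say of dimension $j$. Define $\varphi_W$ on $(W^\perp/W)^r$ by summing $\varphi$ over the fibers of $(W^\perp)^r\to(W^\perp/W)^r$. This operation commutes with the operators \eqref{eq:weil}, so $\varphi_W$ is invariant.

By Lemma \ref{lem:product}, the left side is the degree of $Z(\varphi_W)e^{a-j-r}$ on $X_W$. By Theorem \ref{thm:C} it equals
\[
(-1)^r(-q)^{r(n-2j-r)}\,v_{a-j-r}\,[H_r:P_r]\,\varphi_W(0).
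\]
If $j<r$, then $\varphi_W(0)=0=\varphi(\y)$. If $j=r$, then $\varphi_W(0)=|\GL_r(k)|\,\varphi(\y)$, and we conclude using $|P_r|=q^{r^2}|\GL_r(k)|$.
\end{proof}

\section{The lattice of special cycles}

We now take $(a,b)=(d,1)$. Write $V$ as the orthogonal sum of $d$ hyperbolic planes and a line $V_0$. Let $(\omega_0,\Omega^r_0)$ be the Weil representation of $H_r$ attached to $V_0$.

\subsection{The mixed model}
We use the mixed model familiar from the local theta correspondence (cf.\ \cite{Kud86}).

\begin{lemma}\label{lem:mixed}
There is an $R$-linear identification of $\Omega^r$ with the module of functions
\[
f\colon\Hom(k^d,M_r)\to\Omega_0^r,
\]
under which $(\omega(g)f)(t)=\omega_0(g)f(tg)$. It is compatible with the decompositions $\Omega^{r+r'}=\Omega^r\otimes\Omega^{r'}$.
\end{lemma}

\begin{proof}
It suffices to treat one hyperbolic plane. In a hyperbolic basis, an $r$-tuple of its vectors is a pair $(u,v)\in k^r\times k^r$. Put
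\[
f(u,u')=\sum_{v}\psi(\Tr u'v^*)\,\varphi(u,v).
\]
This transform is invertible over $R$. The three operators \eqref{eq:weil} send $f$ to
\[
f(u\alpha,u'(\alpha^*)^{-1}),\qquad f(u,u'+u\beta),\qquad f(-u',u),
\]
respectively. Each is right translation on $M_r$.
\end{proof}

The vector $\delta_0\in\Omega_0^r$ is fixed by $P_r$. So each Lagrangian $L=L_rg$ has a well-defined vector $\delta_L=\omega_0(g)^{-1}\delta_0$, and $\delta_{L\oplus L'}=\delta_L\otimes\delta_{L'}$. The map $\iota(u,u')=(u,-u')$ reverses the sign of the form on $M_j$, so its graph $\Delta_j\subseteq M_j\oplus M_j$ is Lagrangian.

\begin{lemma}\label{lem:diag}
We have $\delta_{\Delta_j}=(-q)^{-j}\sum_{\x\in V_0^j}\delta_\x\otimes\delta_\x$.
\end{lemma}

\begin{proof}
By multiplicativity we may assume $j=1$. Let $J_1\in H_2$ be the element $J$ of the first factor $H_1$, and let $\alpha=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. Then $\Delta_1=L_2J_1m(\alpha)$. The function $\omega_0(J_1)^{-1}\delta_0$ is $-q^{-1}$ times the characteristic function of $\{x_2=0\}$. Applying $\omega_0(m(\alpha))^{-1}$ replaces this set by $\{x_1=x_2\}$.
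\end{proof}

\subsection{The invariants}
Let $\mathcal T_r$ be the set of pairs $(T,N)$, where $T$ is a skew-hermitian form on $k^d$ of even rank $2j$ with $j\le\min(r,d-r)$, and $N\subseteq\rad T$ is a subspace of dimension $d-r-j$. It is empty for $r>d$.

For each such pair choose a map
\begin{equation}\label{eq:rep}
t_{T,N}=(\tau_T,\rho)\colon k^d\to M_j\oplus L_{r-j}\subseteq M_j\oplus M_{r-j}=M_r
\end{equation}
as follows. The map $\tau_T$ is a surjection onto $M_j$ which pulls the form back to $T$, chosen independently of $N$. The restriction of $\rho$ to $\rad T$ is a surjection onto $L_{r-j}$ with kernel $N$. Thus $t_{T,N}$ has kernel $N$ and image $M_j\oplus L_{r-j}$.

\begin{proposition}\label{prop:invariants}
Evaluation at the points $t_{T,N}$ gives an isomorphism
\[
I^r\simeq\bigoplus_{(T,N)\in\mathcal T_r}\Omega_0^j\otimes R\delta_0.
\]
In particular $I^r$ is a free direct summand of $\Omega^r$, and $I^r=0$ for $r>d$.
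\end{proposition}

\begin{proof}
By Lemma \ref{lem:mixed}, an invariant function amounts to a choice, for one $t$ in each $H_r$-orbit, of a vector in $\Omega_0^r$ fixed by the stabilizer of $t$. This stabilizer is the group fixing $\im t$ pointwise.

Suppose first that $(\im t)^\perp$ contains a nonisotropic vector $v$. We claim that there is no nonzero fixed vector. By Witt's theorem we may assume that $v\in M_1\subseteq M_r$. The stabilizer contains the group $C\subseteq H_1$, of order $q+1$, which scales $v$ and fixes $v^\perp$. It suffices to show that $C$ has no invariants in $\Omega_0^1\otimes\mathbb C$.

An element $1\ne g\in C$ preserves no isotropic line of $M_1$, so it is conjugate to some $n(\beta)m(\alpha)J$. For this element,
\[
\det(1-g)=\frac{\beta+\Tr\alpha}{\bar\alpha},\qquad
\operatorname{tr}\omega_0(g)=-q^{-1}\sum_{x\in k}\psi\bigl((\beta+\Tr\alpha)x\bar x\bigr).
\]
As $g$ has the eigenvalue $1$, its trace is $-q$. The sum of the traces over $C$ is $q^2+q(-q)=0$, which proves the claim.

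Otherwise $(\im t)^\perp$ is totally isotropic, of dimension $r-j$ say. Then $\im t$ has dimension $r+j$, and the form on it has rank $2j$. By Witt's theorem, the orbit of $t$ is determined by the pulled back form $T$ and the kernel $N$. So these orbits are represented exactly by the $t_{T,N}$. The stabilizer of $t_{T,N}$ is the group of all $n(\beta)\in H_{r-j}$. Since $V_0$ is anisotropic, its fixed vectors in $\Omega_0^j\otimes\Omega_0^{r-j}$ are $\Omega_0^j\otimes R\delta_0$.

Finally, evaluation followed by projection onto these submodules gives a retraction $\Omega^r\to I^r$.
\end{proof}

\subsection{The intersection kernel}
Define $K(\x)=\deg Z(\x)$ for $\x\in V^d$. Theorem \ref{thm:A} and Lemma \ref{lem:inv} give
\[
K\in I^d\subseteq I^r\otimes I^{d-r}.
\]

\begin{proposition}\label{prop:perfect}
The tensor $K$ defines a perfect pairing $(I^r)^\vee\times(I^{d-r})^\vee\to R$.
\end{proposition}

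\begin{proof}
The set $\mathcal T_d$ consists of the single pair $(0,0)$. So $I^d$ is generated by the function
\[
f_0(t)=\begin{cases}\delta_{\im t},&\im t\text{ is a Lagrangian of }M_d,\\0,&\text{otherwise.}\end{cases}
\]
Write $K=\kappa f_0$ with $\kappa\in R$. As a function on $V^d$, $K$ takes the value $1$ at a basis of a maximal totally isotropic subspace. Hence $\kappa$ is a unit.

We compute the coordinates of $K$ using Proposition \ref{prop:invariants} in both factors. For $(T,N)\in\mathcal T_r$ use $t=(\tau_T,\rho)$ as in \eqref{eq:rep}. For $(-T',N')\in\mathcal T_{d-r}$ we may use a representative of the form $t'=(\iota\tau_{T'},\rho')$.

The image of $(t,t')\colon k^d\to M_d$ is Lagrangian if and only if $T=T'$ and $N\cap N'=0$. In that case it is contained in $\Delta_j\oplus L_{r-j}\oplus L_{d-r-j}$, and equals this space by dimension. In particular it does not depend on $N$ or $N'$.

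By Lemma \ref{lem:diag}, the matrix of $K$ is therefore block diagonal, with one block for each $T$, equal to
\[
\kappa(-q)^{-j}\,C_T\otimes\mathrm{id}_{\Omega_0^j}.
\]
Here $C_T$ has rows and columns indexed by the subspaces $N,N'\subseteq\rad T$ of dimensions $d-r-j$ and $r-j$. Its entry is $1$ if $N\oplus N'=\rad T$, and $0$ otherwise. It is a square matrix.

It is known that $\det C_T$ is a power of $p$ up to sign (cf.\ \cite{Bro}); we recall why. Pull functions on subspaces back to complete flags of $\rad T$. Up to a power of $q$, the matrix $C_T$ becomes the restriction of the operator which sums over opposite flags. That operator is a product of simple Hecke operators, each annihilated by $(z-q^2)(z+1)$. So $C_T$ is injective modulo every prime $\ell\ne p$, as required.
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}\label{sec:proofB}
(i) By Corollary \ref{cor:span}, the map $\varphi\mapsto Z(\varphi)$ is a surjection $\Omega^r\to S^r\otimes R$. For each linear form $\mu$ on $S^r\otimes R$, the function $\x\mapsto\mu(Z(\x))$ lies in $I^r$. So the surjection factors through $\Omega^r/(I^r)^\perp$, which is $(I^r)^\vee$ because $I^r$ is a direct summand.

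The intersection pairing pulls back to the pairing of Proposition \ref{prop:perfect}. As the latter is perfect, we obtain
\begin{equation}\label{eq:iso}
(I^r)^\vee\simeq S^r\otimes R,
\end{equation}
and the intersection pairing is perfect over $R$. Since $R$ is faithfully flat over $\Z[1/p]$, this proves (i).

(ii) Let $B=\bigoplus B^r$ be the graded $\Q$-algebra defined by the stated generators and relations. It surjects onto $\bigoplus S^r_\Q$. By Lemma \ref{lem:inv} and the argument above, $\dim B^r\le\operatorname{rank}I^r$. This rank is $\dim S^r_\Q$ for $r\le d$ by \eqref{eq:iso}, and is zero for $r>d$. So the surjection is an isomorphism.

(iii) Injectivity follows from (i). By \cite[Theorem 5.3.2]{LZ}, in the form stated in \cite[Proposition 2.4]{Li}, the Tate classes in $\mathrm H^{2r}(X_{\bar k},\Q_\ell(r))$ are spanned by special cycles. So a Tate class in $\mathrm H^{2r}(X_{\bar k},\Z_\ell(r))/\mathrm{torsion}$ lies in $S^r\otimes\Q_\ell$. It pairs integrally with $S^{d-r}$, so by (i) it lies in $S^r\otimes\Z_\ell$. \qed

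\begin{example}
Take $d=2$ and $r=1$. The form $T=0$ contributes $q^2+1$ to the rank of $I^1$. Each of the $q(q-1)(q^2+1)$ nondegenerate forms contributes $q^2$. Hence $S^1$ has rank $(q^2+1)(q^4-q^3+1)$. For $q=2$ this is $45$, the second Betti number of the Fano surface of a cubic threefold.
\end{example}

\subsection{The orthogonal case}\label{sec:orth}
Let $q=p$ be odd, and let $V$ be the nonsplit quadratic space of dimension $2d+2$ over $\mathbb F_p$. Consider the $\mathbb F_{p^2}$-scheme of totally isotropic flags $\A\subseteq\mathcal U$, of ranks $d$ and $d+1$, with $\A\subseteq\sigma^*\mathcal U$. Let $X$ be one of its two connected components, and put
\[
\cH=\sigma^*\mathcal U/\A\simeq(\mathcal U/\A)^\vee,\qquad e=c_1(\cH).
\]
We use the following facts from \cite[\S3.2]{HP} and \cite[\S2]{Nak}.
\begin{itemize}
\item The variety $X$ is smooth, projective and geometrically irreducible of dimension $d$, and $\A=\mathcal U\cap\sigma^*\mathcal U$ at every point.
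\item For $W\subseteq V$ totally isotropic, $X_W=\{W\subseteq\A\}$ is the variety of the same kind attached to $W^\perp/W$, with normal bundle $W^\vee\otimes\cH$.
\end{itemize}
Define $Z(x)$ and $S^r$ as before. The last assertion of Theorem \ref{thm:B} is that (i)--(iii) hold, with scalars in $\mathbb F_p$ in \eqref{eq:easy}, and with $-p^{d+1}$ in place of $(-q)^n$ in \eqref{eq:mod}. The proof requires four changes.

First, take $\mathcal E=\pi^*\sigma^*\mathcal U\otimes\cO(p)$ and $s=\sigma u-t^{p-1}u$. Lemmas \ref{lem:product} and \ref{lem:zero} hold with the same proofs. Proposition \ref{prop:sum} becomes
\[
\sum_xZ(x)=p^dc_1(\sigma^*\mathcal U)-p^{d+1}c_1(\A)=-p^{d+1}e,
\]
which Nakayama \cite{Nak} proved with rational coefficients. The functional $(\,\cdot\,,y)$ vanishes on $\sigma^*\mathcal U$ exactly where $y\in\A$, so Proposition \ref{prop:level} holds. Since $(-p^{d+1})^2=|V|$, the argument of \S\ref{sec:proofA}, with $\mathrm{SO}(V)$ in place of $\mathrm U(V)$, proves \eqref{eq:mod} and Corollary \ref{cor:span}.

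Second, $M_r$ is now a symplectic space over $\mathbb F_p$, the group $H_r$ is $\mathrm{Sp}_{2r}(\mathbb F_p)$, and the forms $T$ are alternating. In \eqref{eq:weil}, the matrix $\beta$ is symmetric and the sum in the second line is halved. In the third line $\Tr$ is omitted and the constant is $(-p^{d+1})^{-r}$. The space $V_0$ is an anisotropic plane. Lemmas \ref{lem:inv}, \ref{lem:mixed} and \ref{lem:diag} then hold with the same proofs.

Third, consider the first case in the proof of Proposition \ref{prop:invariants}, where $(\im t)^\perp$ is not totally isotropic. It then contains a hyperbolic plane, so the stabilizer of $t$ contains a conjugate of $H_1$. This group has no invariants in $\Omega_0^1$: a vector fixed by all $n(\beta)$ is a multiple of $\delta_0$, and $J$ does not fix $\delta_0$. The rest of that proof, and the proof of Proposition \ref{prop:perfect}, are unchanged, except that the simple Hecke operators are annihilated by $(z-p)(z+1)$. This gives (i) and (ii).

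Fourth, the fact that special cycles span the Tate classes over $\Q_\ell$ is now \cite[Theorem 6.3.2]{LZ2}. This gives (iii). \qed

\section{Skew tableaux}\label{sec:tableaux}

The outer shape $\mu(c)=(d,c_1',\dots,c_d')$ is the partition denoted $(\widehat c\,')^*$ in \cite{Li}. We encode tableaux by alcoves, in the sense of \cite{LP}, and then use an insertion argument of the kind familiar for the major index.

\subsection{Tableaux as alcoves}
Put
\[
\Pi_d=\{u\in\mathbb R^d:\ 0<u_m-u_{m+1}<2\text{ for }1\le m\le d\},\qquad u_{d+1}:=0.
\]
An \emph{alcove} is a connected component of the subset where $u_1,\dots,u_{d+1}$ are distinct modulo $\Z$. It is specified by the integer parts of the $u_m$ and the order of their fractional parts. Its \emph{weight} is $\sum_m\lfloor u_m\rfloor$.

\begin{lemma}\label{lem:alcove}
The tableaux in Theorem \ref{thm:D} are in bijection with the alcoves of weight $l$.
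\end{lemma}

\begin{proof}
Let $g(i,j)=(j+1,i)$. Then $\mu(c)$ is the union of the first row and $g(c)$. The $(d+1)\times d$ rectangle is partitioned into $d$ chains
\[
C_m(t)=g^t(1,m),\qquad 0\le t\le2(d-m)+1,\quad 1\le m\le d,
\]
each ending in the last row. The steps from a cell to its right or lower neighbor are
\begin{equation}\label{eq:steps}
C_1(t)\to C_1(t+1),\qquad C_m(t)\to C_{m+1}(t)\to C_m(t+2).
\end{equation}
For $u\in\mathbb R^d$, fill the rectangle by $\phi(C_m(t))=t-u_m$.

If $u$ lies in an alcove, then \eqref{eq:steps} shows that $\phi$ increases along rows and columns. Since $0<u_m<2(d-m+1)$, the set $c=\{\phi<-1\}$ is a partition of $\sum\lfloor u_m\rfloor$ inside the square, and $\mu(c)=\{\phi<0\}$. Numbering the cells of $\mu(c)/c$ in increasing order of $\phi$ gives a standard tableau.

Conversely, take a standard tableau of shape $\mu(c)/c$. The inclusion $c\subseteq\mu(c)$ forces $c$ to meet each chain in an initial segment, of length $t_m$ say. The cells of the tableau are then the $C_m(t_m)$. If $C_m(t_m)$ has entry $a_m$, put
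\[
u_m=t_m+1-\frac{a_m}{d+1}.
\]
Then $c=\{\phi<-1\}$ and $\mu(c)=\{\phi<0\}$, and $\phi$ increases with the entries of the tableau. So for $m<d$ and $t=t_{m+1}$ we have
\[
\phi(C_m(t))<\phi(C_{m+1}(t))<\phi(C_m(t+2)),
\]
that is, $0<u_m-u_{m+1}<2$. Also $0<u_d<2$. Hence $u$ lies in an alcove, and the two constructions are mutually inverse.
\end{proof}

\subsection{Proof of Theorem \ref{thm:D}}
Write $u\in\Pi_d$ uniquely as $(u',0)+(s,\dots,s)$, with $u'\in\Pi_{d-1}$ and $0<s<2$. Fix $u'$ in an alcove. As $s$ increases from $0$ to $2$, a coordinate of $u$ is an integer at exactly $2d-1$ distinct values of $s$. The order in which the coordinates cross integers depends only on the alcove of $u'$. The weight starts at that of $u'$ and increases by one at each crossing.

So an alcove of $\Pi_d$ amounts to an alcove of $\Pi_{d-1}$ together with the increase in weight $l_d\in\{0,\dots,2d-1\}$. By induction and Lemma \ref{lem:alcove}, the required bijection is
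\[
l_i=\sum_{m=1}^i\bigl(\lfloor u_m-u_{i+1}\rfloor-\lfloor u_m-u_i\rfloor\bigr),\qquad 1\le i\le d. \tag*{\qed}
\]

\end{document}
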